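\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\up}{\overline{d}}
\newcommand{\down}{\underline{d}}
\newcommand{\vecsp}{V_{\down,\up}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Deformations of Cohen-Macaulay Modules]{Deformations of Cohen-Macaulay Modules and the Boij-S\"oderberg Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in characteristic zero, two Cohen-Macaulay modules with the same graded Betti numbers can be deformed into each other, with constant Betti numbers, once a fixed direct sum of pure modules has been added to both. Thus the Boij-S\"oderberg decomposition comes from a deformation in every codimension, up to a summand of arbitrarily small relative size. With no added summand, a multiple of the module deforms to a direct sum of pure modules in codimension two, for Gorenstein algebras of codimension three and for complete intersections. The main tool is an exact functor, which also turns the two bounds of the Multiplicity conjecture into an injection and a surjection.
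\end{abstract}

\maketitle

\section{Introduction}

The Betti diagram of a graded module records the ranks and the degrees in its minimal free resolution. Boij and S\"oderberg \cite{BS1} conjectured that, up to a rational factor, the Betti diagram of a Cohen-Macaulay module is that of a direct sum of \emph{pure} modules, i.e., Cohen-Macaulay modules for which each term of the resolution is generated in one degree. They proved this for modules of codimension two generated in one degree, for Gorenstein algebras of codimension three and for complete intersections. They also showed that it implies the Multiplicity conjecture of Herzog, Huneke and Srinivasan \cite{HS,HM}. Pure modules of all types were then constructed by Eisenbud, Fl{\o}ystad and Weyman \cite{EFW}, and the conjecture was proved by Eisenbud and Schreyer \cite{ES}. Their proof goes through linear inequalities, and it gives no relation between a module and the pure modules in its decomposition.

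Such a relation was asked for already in \cite[Section 1]{BS1}, where the hope is expressed that modules break up into pure modules after a deformation which keeps the graded Betti numbers fixed. A filtration is too much to ask for: Sam and Weyman \cite{SW} observed that no direct sum of copies of $k[x,y]/(x,y^2)$ is filtered by the pure modules of its decomposition. Eisenbud, Erman and Schreyer \cite{EES} found filtrations when the degree sequences are sufficiently separated, in which case the decomposition has no denominators. For vector bundles on projective space, Erman and Sam \cite{ErS1} constructed Fourier-Mukai transforms that clear the denominators and lift a special class of decompositions. Anghel and Chindea \cite{AC} have compared the decomposition of a bundle with its Harder-Narasimhan filtration. Less has been known for modules. In their survey \cite[Section 2]{ErS2}, Erman and Sam put the lifting problem first among the open questions of the theory. They ask for an operation on modules that clears the denominators, and they point out that even the case of $k[x,y]/(x,y^2)$ is open.

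We will show that the decomposition does come from a deformation, for every Cohen-Macaulay module, provided that a bounded pure summand is added. Suppose that $P$ is a direct sum of pure modules, whose types form a chain, with the same Betti diagram as $M^a$. We prove that there is a direct sum $H$ of pure modules, with types in an extension of the same chain, such that
$$
M^{at}\oplus H\quad\text{and}\quad P^t\oplus H
$$
are connected by flat families with constant graded Betti numbers for every $t\geq 1$ (Cor.~\ref{MainCor}). The module on the right is the Boij-S\"oderberg decomposition of the module on the left, and $H$ does not grow with $t$. This follows from a connectedness theorem (Thm.~\ref{MainThm}): after adding $H$, all modules with a given Betti diagram lie in one connected component of the parameter space.

No summand is needed when at most two terms of the resolution have generators in several degrees (Thm.~\ref{TwoThm}), which covers the Gorenstein algebras of codimension three. If we do not insist that the types form a chain, no summand is needed for any module of codimension two (Thm.~\ref{CodimTwoThm}) or for any complete intersection (Thm.~\ref{CIThm}). In particular, the deformation exists in each of the cases treated numerically in \cite{BS1}.

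The proofs use an exact functor which twists the module structure of a direct sum of copies of $M$. In codimension $p$ it preserves the Betti numbers outside $p$ degrees, and we are free to choose these degrees (Prop.~\ref{KoszulProp}). The idea of looking for such a functor comes from \cite{ErS1}, but the construction is different. It splits three copies of $k[x,y]/(x,y^2)$ into the two expected pure modules (Example~\ref{SplitEx}). It also explains the Multiplicity conjecture: one twist of a module contains a pure module with the minimal shifts, and another is a quotient of a pure module with the maximal shifts (Thm.~\ref{MultThm}).

Two things are left open. We do not know whether the summand $H$ can always be omitted, not even in codimension three. Furthermore, we use the representation theory of the general linear group, and our results are proved only in characteristic zero.

\section{Deformations with constant Betti numbers}

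Throughout, $k$ is a field of characteristic zero and $R=k[x_1,\dots,x_n]$ has the standard grading. Modules are finitely generated and graded, and homomorphisms have degree zero. We write $F(M)$ for the minimal free resolution of $M$ and $\Tor_i(M)$ for $\Tor_i(M,k)$. The Betti diagram $\beta(M)$ has the entry $\beta_{i,j}(M)=\dim\Tor_i(M)_j$ in column $i$ and row $j-i$. A \emph{multiple} of $M$ is a direct sum $M^N$ with $N\geq1$.

Fix $p\geq 1$. A \emph{degree sequence} is a sequence of integers $d_0<\dots<d_p$. We identify it with its set of entries, and we order degree sequences termwise. If $M\neq0$ is Cohen-Macaulay of codimension $p$, then the lowest and the highest degrees of the generators of the $F_i(M)$ form degree sequences $\down(M)$ and $\up(M)$, the \emph{minimal} and \emph{maximal shifts}. The module is \emph{pure of type} $d$ if both are equal to $d$. By \cite{HK,HM}, the diagram $\beta(M)$ is then proportional to a diagram $\pi(d)$ which depends only on $d$, and the multiplicity is
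\begin{equation}\label{MultEq}
e(M)=\frac{\beta_{0,d_0}(M)}{p!}\prod_{i=1}^p(d_i-d_0).
\end{equation}

For $\down\leq\up$, let $\vecsp$ be the rational vector space of diagrams which are supported in the positions $\down_i\leq j\leq\up_i$ and satisfy $\sum_{i,j}(-1)^ij^s\beta_{i,j}=0$ for $0\leq s<p$. The diagrams $\pi(d)$ along a maximal chain from $\down$ to $\up$ form a basis of $\vecsp$ \cite[Proposition 2.7]{BS1}.

The theorem of Eisenbud and Schreyer \cite[Theorems 0.1 and 0.2]{ES} says that for every Cohen-Macaulay module $M$ there are an integer $a\geq1$ and a direct sum $P$ of pure modules, whose types form a chain, such that $\beta(P)=\beta(M^a)$. We call such a $P$ a \emph{Boij-S\"oderberg decomposition} of $M^a$.

\begin{dfn}
Let $T$ be a dense open subset of the affine line. A \emph{Betti family} is a finitely generated graded module over $R\otimes k[T]$, flat over $T$, whose fibres all have the same Betti diagram. We write $\sim$ for the equivalence relation generated by being fibres, over $k$-points, of one Betti family. A module is \emph{splittable} if some multiple of it is equivalent to a direct sum of pure modules.
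\end{dfn}

Thus $M\sim M'$ means that $M$ and $M'$ are joined by a chain of rational curves in the parameter space of modules with the diagram $\beta(M)$. The relation is compatible with direct sums.

We will use two standard facts. First, Betti numbers are upper semicontinuous in flat families, and two fibres that have the diagram of the general fibre are equivalent, since we may shrink $T$. Second, Betti families are precisely the modules resolved by free complexes over $R\otimes k[T]$ whose fibres are all minimal resolutions.

Following the terminology of \cite{EES}, we call an exact sequence $0\to A\to M\to B\to0$ \emph{clean} if $\beta(M)=\beta(A)+\beta(B)$. Equivalently, $M\to B$ is surjective on every $\Tor_i$.

\begin{lemma}\label{BasicLemma}
Let $S=k[x_1,\dots,x_p]$.
\begin{enumerate}
\item[a)] If $0\to A\to M\to B\to0$ is clean, then $M\sim A\oplus B$.
\item[b)] If $M$ is Cohen-Macaulay of codimension $p$, then $M\sim\overline M\otimes_SR$ for some $S$-module $\overline M$ of finite length.
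\end{enumerate}
\end{lemma}

\begin{proof}
For a), multiply the extension class by a parameter $t$. For b), a linear change of coordinates $g$ does not change the class of $M$, because $tg+(1-t)I$ is invertible for $t$ in an open set containing $0$ and $1$. Hence we may assume that $x_{p+1},\dots,x_n$ is a regular sequence on $M$. Substituting $tx_i$ for $x_i$ in $F(M)$, for all $i>p$, gives the required family.
\end{proof}

We can now state our main result, which will be proved in Section~\ref{GeneralSec}.

\begin{thm}\label{MainThm}
Let $\down\leq\up$ be degree sequences, at least one of which consists of consecutive integers. Let $C$ be a direct sum of pure modules whose types form a maximal chain from $\down$ to $\up$. For every $\beta\in\vecsp$ there is an integer $N$ such that
$$
M\oplus C^N\sim M'\oplus C^N
$$
for all Cohen-Macaulay modules $M$ and $M'$ of codimension $p$ with $\beta(M)=\beta(M')=\beta$.
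\end{thm}

\begin{cor}\label{MainCor}
Let $M$ be a Cohen-Macaulay module and let $P$ be a Boij-S\"oderberg decomposition of $M^a$. There is a direct sum $H$ of pure modules such that the types occurring in $P\oplus H$ form a chain and
$$
M^{at}\oplus H\sim P^t\oplus H\qquad\text{for all }t\geq1.
$$
We can choose $H$ with the same initial degree and the same maximal shifts as $M$.
\end{cor}

\begin{proof}
Let $\up=\up(M)$ and let $\down$ be the sequence of consecutive integers starting with $\down_0(M)$. Extend the types of $P$ to a maximal chain from $\down$ to $\up$, and choose $C$ accordingly. The theorem gives $M^a\oplus H\sim P\oplus H$ with $H=C^N$. Since $H$ is unchanged, we can use this equivalence $t$ times.
\end{proof}

If the chain of $P$ is already maximal we may take $C=P$, and then the deformation takes place among modules whose diagram is a multiple of $\beta(M)$.

The functor $-\otimes_SR$ preserves Betti diagrams and Betti families. By Lemma~\ref{BasicLemma} it is therefore enough to prove our results on deformations for modules of finite length over $S=k[x_1,\dots,x_p]$, and we work over $S$ from now on.

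\subsection{Twisted direct sums}

Let $V=S_1$ and let $E_{ab}\in\mathfrak{gl}(V)$ send $x_b$ to $x_a$ and the other variables to zero. We write $\epsilon_1,\dots,\epsilon_p$ for the standard basis of $\mathbb Z^p$. For $\mu\in\mathbb Z^p$ we let $L_\mu$ be the irreducible representation of $GL(V)$ with highest weight $\mu$, and we put $L_\mu=0$ if $\mu$ is not weakly decreasing. To a set of $p$ integers $Z=\{z_1<\dots<z_p\}$ we attach
$$
\lambda=\lambda(Z)=(1-z_1,\,2-z_2,\,\dots,\,p-z_p),\qquad L=L_\lambda,\qquad r=\dim L.
$$
It is convenient to put $z_0=-\infty$.

In $S\otimes\operatorname{End}(L)$, let
$$
Y_a=\sum_bx_bE_{ab}\qquad\text{and}\qquad X_a(u)=ux_a+Y_a.
$$
The commutation rules of $\mathfrak{gl}(V)$ give $[Y_a,Y_c]=x_cY_a-x_aY_c$, and hence
\begin{equation}\label{CommEq}
X_a(u+1)X_c(u)=X_c(u+1)X_a(u).
\end{equation}
This is the familiar relation behind the Capelli identity and the evaluation modules of the Yangian (see \cite{Molev}).

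\begin{dfn}
For a graded $S$-module $M$ and $u\in k$, let $\Psi_uM$ be the graded vector space $M\otimes L$, where $x_a$ acts on $M_j\otimes L$ as $X_a(u+j)$. We write $\Psi M$ for $\Psi_0M$.
\end{dfn}

By (\ref{CommEq}) these operators commute, so $\Psi_u$ is an exact functor on graded $S$-modules. It depends on $Z$, and it multiplies Hilbert functions by $r$.

To compute with it we use the operator $\Omega=\sum_{a,b}E_{ba}\otimes E_{ab}$. The Casimir element acts on $L_\mu$ by $c(\mu)=\sum_a\mu_a(\mu_a+p+1-2a)$. Therefore $\Omega$ acts on a summand $L_\mu\subseteq L_\nu\otimes L$ by $\frac12(c(\mu)-c(\nu)-c(\lambda))$. When $(\mu,\nu)$ is replaced by $(\mu+\epsilon_a,\nu+\epsilon_b)$, this number increases by
\begin{equation}\label{CasEq}
(\mu_a-a)-(\nu_b-b).
\end{equation}

\begin{prop}\label{KoszulProp}
If $u+j\notin Z$, there are natural isomorphisms
$$
\Tor_i(\Psi_uM)_j\cong\Tor_i(M)_j\otimes L
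$$
for all $i$. For $i=0$ the isomorphism is induced by the identity of $M_j\otimes L$.
\end{prop}

\begin{proof}
The two sides are computed by Koszul complexes with the same terms $M_{j-i}\otimes\bigwedge^iV\otimes L$. If $\iota_a$ denotes contraction on $\bigwedge V$, the differential for the right-hand side is $\partial=\sum_ax_a\iota_a$. The differential for the left-hand side is
$$
\partial'=(u+j-i)\partial+\sum_aY_a\iota_a=(u+j-i)\partial+\partial\Omega-\Omega\partial .
$$
Here $\Omega$ acts on $\bigwedge V\otimes L$, and we have used that $[\iota_c,E_{ba}]=\delta_{bc}\iota_a$ on $\bigwedge V$.

By Pieri's rule, $\bigwedge^iV\otimes L=\bigoplus_{|I|=i}L_{\lambda+\epsilon_I}$, where $\epsilon_I=\sum_{a\in I}\epsilon_a$. The differential $\partial$ is induced by an equivariant map $\bigwedge^iV\otimes L\to V\otimes\bigwedge^{i-1}V\otimes L$. Hence its only non-zero components go from a summand $I$ to a summand $I\setminus\{a\}$. By (\ref{CasEq}), the eigenvalue of $\Omega$ on the first of these exceeds that on the second by $i-z_a$. On this component we therefore have $\partial'=(u+j-z_a)\partial$.

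Let $\Theta$ multiply the summand $I$ by $\prod_{a\in I}(u+j-z_a)$. Then $\partial\Theta=\Theta\partial'$, and $\Theta$ is invertible because $u+j\notin Z$.
\end{proof}

\begin{cor}\label{FamilyCor}
If $M$ has finite length, then $M^r$ and $\Psi M$ are fibres of a flat family over the affine line whose general fibre has the diagram $r\beta(M)$. In particular, $M^r\sim\Psi M$ whenever $\beta(\Psi M)=r\beta(M)$.
\end{cor}

\begin{proof}
Let $x_a$ act on $M_j\otimes L$ by $tx_a+(1-t)X_a(j)$. The fibre at $t=1$ is $M^r$. For $t\neq1$ the fibre is isomorphic to $\Psi_uM$ with $u=t/(1-t)$, and this has the diagram $r\beta(M)$ as soon as $u\notin\mathbb Z$.
\end{proof}

\begin{example}\label{SplitEx}
Let $M=k[x_1,x_2]/(x_1,x_2^2)$, so that
$$
3\beta(M)=3\begin{pmatrix}1&1&-\\-&1&1\end{pmatrix}
=\begin{pmatrix}2&3&-\\-&-&1\end{pmatrix}
+\begin{pmatrix}1&-&-\\-&3&2\end{pmatrix}.
$$
For $Z=\{0,3\}$ the representation $L$ is $\mathfrak{sl}_2$, with its usual basis $e,h,f$. The module $\Psi M$ is $L$ in degrees zero and one, and $x_1$ and $x_2$ act as $E_{12}$ and $E_{22}$:
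$$
x_1:(e,h,f)\mapsto(0,-2e,h),\qquad x_2:(e,h,f)\mapsto(-e,0,f).
$$
It is the direct sum of the submodule generated by $e,h$ and the submodule generated by $f$. These are pure of types $(0,1,3)$ and $(0,2,3)$. Thus $\Psi M$ is a Boij-S\"oderberg decomposition of $M^3$, and $M^3\sim\Psi M$.
\end{example}

\subsection{Pure modules}

For every degree sequence $d$, Eisenbud, Fl{\o}ystad and Weyman \cite[Theorem 3.2]{EFW} construct a pure $S$-module $P(d)$ of finite length with a $GL(V)$-equivariant minimal resolution. After a twist by a power of the determinant, its terms are
$$
F_i(P(d))=S(-d_i)\otimes L_{\lambda(d\setminus\{d_i\})}.
$$
We will now see that these modules map to $\Psi M$.

\begin{lemma}\label{ThetaLemma}
Let $\theta:S(-j)\otimes L\to\Psi(S(-j))$ be the $S$-linear map which is the identity in degree $j$. If $j\in Z$, then $\theta$ is an isomorphism. If $z_i<j<z_{i+1}$, where $0\leq i<p$, then $\theta$ vanishes on the image of
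$$
F_{i+1}(P(Z\cup\{j\}))\to F_i(P(Z\cup\{j\}))=S(-j)\otimes L.
$$
\end{lemma}

\begin{proof}
By Pieri's rule, $S\otimes L=\bigoplus_\alpha L_{\lambda+\alpha}$, where $0\leq\alpha_a<z_a-z_{a-1}$ for all $a$. Multiplication by a variable sends the summand $\alpha$ into the sum of the summands $\alpha+\epsilon_a$. On $S\otimes L$ we have $Y_c=\Omega x_c-x_c\Omega$. By (\ref{CasEq}), the component from $\alpha$ to $\alpha+\epsilon_a$ of the twisted action is that of the ordinary action multiplied by
$$
j+|\alpha|+(\alpha_a-z_a)-(|\alpha|-1)=j+\alpha_a+1-z_a.
$$
Hence $\theta$ multiplies the summand $\alpha$ by
$$
\prod_{a=1}^p\prod_{s=1}^{\alpha_a}(j+s-z_a).
$$
A factor can vanish only if $z_{a-1}<j<z_a$, which proves the first claim. The image in the second claim is generated by the summand $\alpha=(z_{i+1}-j)\epsilon_{i+1}$, and there the product is zero.
\end{proof}

\begin{prop}\label{MapProp}
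Let $0\leq i<p$ and $z_i<j<z_{i+1}$. Suppose that the generators of $F_0(M),\dots,F_{i-1}(M)$ all have degrees in $Z$. Then there is a homomorphism
$$
P(Z\cup\{j\})^{\beta_{i,j}(M)}\to\Psi M
$$
which is an isomorphism on $\Tor_i(-)_j$.
\end{prop}

\begin{proof}
Let $F=F(M)$ and let $G$ be the minimal resolution of the source. We construct a chain map $\phi:G\to\Psi F$. Put $\phi_h=0$ for $h>i$, and let $\phi_i$ be the sum of the maps $\theta$ for the summands $S(-j)$ of $F_i$. By Lemma~\ref{ThetaLemma}, $\phi_i$ vanishes on the image of $G_{i+1}$, and the modules $\Psi F_0,\dots,\Psi F_{i-1}$ are free.

Suppose that $\phi_h$ has been defined, where $0<h\leq i$. The composition $G_h\to\Psi F_h\to\Psi F_{h-1}$ is a cocycle in $\Hom(G,\Psi F_{h-1})$. Since $G$ resolves a module of finite length and $h<p$, it is a coboundary. This gives $\phi_{h-1}$.

By Proposition~\ref{KoszulProp}, the terms of the resolution $\Psi F$ of $\Psi M$ have no higher $\Tor$ in degree $j$. Hence $\Tor(\Psi M)_j$ is the homology of $(\Psi F\otimes_Sk)_j=(F\otimes_Sk)_j\otimes L$, which has zero differential. The map $\phi_i$ identifies $(G_i\otimes_Sk)_j$ with the $i$-th term of this complex.
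\end{proof}

To decide when such a map is injective or surjective, we use its mapping cone. For $\phi:B\to M$, the minimal free complex quasi-isomorphic to the cone has the Betti numbers
$$
c_{i,j}(\phi)=\dim\coker\Tor_i(\phi)_j+\dim\ker\Tor_{i-1}(\phi)_j.
$$

\begin{lemma}\label{ConeLemma}
Let $\phi$ be a homomorphism between modules of finite length.
\begin{enumerate}
\item[a)] If $\phi$ is not injective, there are integers $e_1<\dots<e_{p+1}$ with $c_{i,e_i}(\phi)\neq0$ for $1\leq i\leq p+1$.
\item[b)] If $\phi$ is not surjective, there are integers $e_0<\dots<e_p$ with $c_{i,e_i}(\phi)\neq0$ for $0\leq i\leq p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_{p+1}\to\dots\to G_0$ be the minimal cone. Its terms of positive index form a minimal resolution of $\coker(G_2\to G_1)$, a module which contains $\ker\phi$. If $\ker\phi\neq0$, this module has depth zero, so the resolution has length $p$. Its lowest degrees increase strictly, which proves a). For b), apply a) to $\Ext^p(\phi,S)$, whose minimal cone is $\Hom(G,S)$.
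\end{proof}

\subsection{The Multiplicity conjecture}

The bounds of the Multiplicity conjecture are known from \cite{BS1,ES}. The following theorem shows that they come from maps of modules.

\begin{thm}\label{MultThm}
Let $M$ be a module of finite length with $b$ minimal generators, all of degree zero.
\begin{enumerate}
\item[a)] For $Z=\down(M)\setminus\{0\}$ there is an injection $P(\down(M))^b\to\Psi M$.
\item[b)] For $Z=\up(M)\setminus\{0\}$ there is a surjection $P(\up(M))^b\to\Psi M$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\phi$ be the map of Proposition~\ref{MapProp} with $i=j=0$. If $j\notin Z$ and $c_{i,j}(\phi)\neq0$, then $1\leq i\leq p$ and $\beta_{i,j}(M)\neq0$, by Proposition~\ref{KoszulProp}. Thus $j>z_i$ in case a), and $j<z_i$ in case b).

In case a), suppose that $\phi$ is not injective, and take $e_1<\dots<e_{p+1}$ as in Lemma~\ref{ConeLemma}. Then $e_{p+1}\in Z$, so $e_p<z_p$. This forces $e_p\in Z$, so $e_{p-1}<z_{p-1}$. Continuing in this way we find that $e_1\in Z$ and $e_1<z_1$, a contradiction.

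In case b), suppose that $\phi$ is not surjective. Then $e_0\in Z$, and we get successively $e_i>z_i$ and $e_i\in Z$ for $i=1,\dots,p$. This is impossible for $i=p$.
\end{proof}

The module $\Psi M$ has length $re(M)$, and $P(Z\cup\{0\})$ has $r$ generators. Comparing lengths by means of (\ref{MultEq}), we recover
$$
b\prod_{i=1}^p\down_i(M)\leq p!\,e(M)\leq b\prod_{i=1}^p\up_i(M).
$$

\section{Two mixed terms and codimension two}

We call a free module \emph{mixed} if it has minimal generators in more than one degree. In general $\Psi$ creates new Betti numbers in the degrees in $Z$. We will show that this does not happen when the resolution has at most two mixed terms and $Z$ is chosen to fit the other terms. All modules resolved in this section have finite length unless otherwise stated.

\begin{lemma}\label{ShapeLemma}
Let $M\neq0$, let $J\subseteq\{0,\dots,p\}$ and let $Y$ be a set of $p+1-|J|$ integers. Suppose that the generators of $F_i(M)$ have degrees in $Y$ for all $i\notin J$. Then none of these terms is mixed, and their degrees are the elements of $Y$ in increasing order. For $i\in J$, no generator of $F_i(M)$ has its degree in $Y$.
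\end{lemma}

\begin{proof}
The minimal shifts $\down_i(M)$, for $i\notin J$, form a strictly increasing sequence in $Y$, so they exhaust $Y$. The same holds for the maximal shifts, so $\down_i(M)=\up_i(M)$ for $i\notin J$. For such an $i$, all earlier terms are generated in degrees less than $\up_i(M)$, and all later terms in degrees greater than $\down_i(M)$.
\end{proof}

\begin{prop}\label{OneProp}
Let $i<p$ and suppose that the terms $F_h(M)$, for $h\neq i$, are not mixed. If $Z$ is the set of their degrees, then
$$
\Psi M\cong\bigoplus_jP(Z\cup\{j\})^{\beta_{i,j}(M)}.
$$
\end{prop}

\begin{proof}
The generators of $F_i(M)$ have degrees strictly between $z_i$ and $z_{i+1}$. Let $\phi$ be the sum over $j$ of the maps of Proposition~\ref{MapProp}. By Proposition~\ref{KoszulProp}, it is an isomorphism on $\Tor$ in all degrees outside $Z$. Since $Z$ has only $p$ elements, Lemma~\ref{ConeLemma} shows that $\phi$ is bijective.
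\end{proof}

In particular, $\Psi$ turns an arbitrary pure module into a sum of equivariant ones. Erman and Sam \cite{ErS1} proved the corresponding statement for supernatural vector bundles.

\begin{thm}\label{TwoThm}
Let $M$ and $M'$ be Cohen-Macaulay $R$-modules with the same Betti diagram, and suppose that their resolutions have at most two mixed terms. Then $M^N\sim(M')^N$ for some $N\geq1$. In particular, a multiple of $M$ is equivalent to a Boij-S\"oderberg decomposition of that multiple.
\end{thm}

\begin{proof}
We may assume that the modules have finite length over $S$. Put $\beta=\beta(M)$ and choose $l<m$ such that $F_i(M)$ is not mixed for $i\neq l,m$. Let $Y$ be the set of degrees of these $p-1$ terms. Choose $w>\up_p(M)$ and let $Z=Y\cup\{w\}$.

We first show that $\beta(\Psi M)=r\beta$. This holds in degrees outside $Z$ by Proposition~\ref{KoszulProp}. The module $\Psi M$ has the same top degree $\up_p(M)-p$ as $M$, so it has no $\Tor$ in degree $w$. By Lemma~\ref{ShapeLemma}, each degree in $Y$ therefore occurs in only one term of $F(\Psi M)$, the same term as for $M$. The Betti number in this degree is then determined by the Hilbert function, and the claim follows. The same argument applies to $\Psi M$, so Corollary~\ref{FamilyCor} gives $M^{r^2}\sim\Psi\Psi M$.

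Proposition~\ref{MapProp} with $i=l$ gives a map
$$
\phi:B=\bigoplus_jP(Z\cup\{j\})^{\beta_{l,j}}\to\Psi M.
$$
For $j\notin Z$ we have $c_{i,j}(\phi)=0$ unless $i=m$, and $c_{m,j}(\phi)=r\beta_{m,j}$. If $\phi$ were not surjective, the sequence in Lemma~\ref{ConeLemma}~b) would contain all of $Z$. This is impossible, since $c_{i,w}(\phi)=0$ for $i\leq p$. Thus $\phi$ is surjective, and its kernel $A$ has $\beta_{i,j}(A)=c_{i+1,j}(\phi)$.

By Lemma~\ref{ShapeLemma}, Proposition~\ref{OneProp} applies to $A$ with $i=m-1$ and to $B$ with $i=l$, in both cases with our set $Z$. Applying $\Psi$ to $0\to A\to B\to\Psi M\to0$, we see that $\Psi\Psi M$ is the cokernel of an injection
$$
\gamma:\bigoplus_jP(Z\cup\{j\})^{r\beta_{m,j}}\to\bigoplus_jP(Z\cup\{j\})^{r\beta_{l,j}}.
$$
The source and the target depend only on $\beta$. Hence $\Psi\Psi M'$ is the cokernel of another injection $\gamma'$ between the same modules.

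The cokernels of $\gamma_t=t\gamma+(1-t)\gamma'$ form a flat family over the open set where $\gamma_t$ is injective. It remains to see that the general fibre has the diagram $r^2\beta$. For $j\notin Z$, the total dimension of $\Tor(\coker\gamma)_j$ is $r^2(\beta_{l,j}+\beta_{m,j})$, which is the sum of the corresponding numbers for the source and the target. So $\gamma$ induces zero on $\Tor$ in degree $j$. The same holds for $\gamma'$, and hence for every $\gamma_t$.

For $j\in Z$, the module $\coker\gamma$ has at most one non-zero Betti number in degree $j$. The alternating sum of these Betti numbers is constant in the family, so by semicontinuity the general fibre has the same Betti numbers in degree $j$. Thus $\Psi\Psi M\sim\Psi\Psi M'$, and we can take $N=r^2$.
\end{proof}

\begin{cor}\label{GorCor}
Any two pure modules of the same type have equivalent multiples. Every Gorenstein algebra of codimension three has a multiple which is equivalent to its Boij-S\"oderberg decomposition. The same holds for level algebras of codimension three, and for Cohen-Macaulay modules of codimension one.
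\end{cor}

In codimension two all three terms can be mixed. We reduce this case to the previous one by cutting the resolution into two resolutions that meet in a free module. The diagrams that occur in codimension two have been determined by Lin and Lysek \cite{LL}.

\begin{thm}\label{CodimTwoThm}
Every Cohen-Macaulay $R$-module of codimension two is splittable.
\end{thm}

\begin{proof}
Let $M$ have finite length over $S=k[x_1,x_2]$ and put $F=F(M)$. We use induction on the number of degrees in which $M$ has generators. If there is only one, Theorem~\ref{TwoThm} applies. Otherwise let $z$ be the lowest of them, let $M'$ be generated by $M_z$, and let $M''=M/M'$. Write $F_0=F_0'\oplus F_0''$, with $F_0'$ generated in degree $z$ and $F_0''$ in higher degrees. The kernel $K$ of $F_1\to F_0''$ is free, and we get free resolutions
$$
G':\ 0\to F_2\to K\to F_0'\qquad\text{and}\qquad G'':\ 0\to K\to F_1\to F_0''
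$$
of $M'$ and $M''$.

This construction can be reversed. Let $G'$ and $G''$ be any free resolutions of length two of modules $M'$ and $M''$ of finite length, with $G_0'$ generated in degree $z$ and $G_0''$ in higher degrees. Let $\sigma:G_1'\to G_2''$ be an isomorphism. The resulting map $G_2''\to G_0'$ extends to $G_1''$, since
$$
\Ext^2(M'',S(-z))_0=(M''_{z-2})^*=0.
$$
We obtain a resolution
\begin{equation}\label{GlueEq}
0\to G_2'\to G_1''\to G_0'\oplus G_0''
\end{equation}
of an extension of $M''$ by $M'$, which we call the glued module. Up to isomorphism it does not depend on how the map was extended, because $\Ext^1(M'',S)=0$. The construction also works in families over $T$, since restriction of homomorphisms from $G_1''$ to $G_2''$ is then a surjection of vector bundles on an affine curve.

In our situation $G'$ is the direct sum of $F(M')$ and a trivial complex $E'\to E'$ in homological degrees two and one. Likewise $G''$ is the direct sum of $F(M'')$ and a trivial complex $E''\to E''$ in the same degrees. The resolution (\ref{GlueEq}) is minimal exactly when the component $E'\to E''$ of $\sigma$ has no unit entries. We then call $\sigma$ admissible.

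The admissible $\sigma$ form an open subset of a vector space, so the class of the glued module is the same for all of them. The class is also unchanged when $M'$ or $M''$ moves in a Betti family, with $E'$ and $E''$ kept fixed. By induction, after passing to a multiple of $M$, we may therefore assume that $M'$ and $M''$ are direct sums of pure modules.

Now $G'=\bigoplus_aG'^{(a)}$ and $G''=\bigoplus_bG''^{(b)}$, where each summand is a pure resolution or a trivial complex of rank one. Choose homogeneous bases of all $G_1'^{(a)}$ and $G_2''^{(b)}$. Take an admissible $\sigma$ and a non-zero term in the determinant of $\sigma\otimes k$. This term gives a degree preserving bijection between the bases which never matches an element of $E'$ with an element of $E''$. Let $n_{ab}$ be the number of basis elements of $G_1'^{(a)}$ that are matched with basis elements of $G_2''^{(b)}$.

Let $N$ be divisible by the ranks of all $G_1'^{(a)}$ and $G_2''^{(b)}$. We can then regroup $(G')^N$ and $(G'')^N$ as sums over the pairs $(a,b)$ with $n_{ab}>0$. The pair $(a,b)$ contributes a multiple of $G'^{(a)}$ and a multiple of $G''^{(b)}$ whose terms to be glued have the same degree and the same rank $Nn_{ab}$. Gluing pair by pair is admissible, and it gives a direct sum of modules in which only the term $F_0$ can be mixed. These are splittable by Theorem~\ref{TwoThm}, and hence so is $M$.
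\end{proof}

\section{Higher codimension}

In this section we prove that complete intersections are splittable, and then we prove Theorem~\ref{MainThm}. Both proofs rest on the fact that a splittable module stays splittable when we adjoin a new variable and divide by a power of it. The numerical version of this is a case of \cite[Lemma 4.1]{BS1}. To lift it we use a variant of the pure modules of Eisenbud and Schreyer \cite[Section 5]{ES}, together with maps between them of the kind used in \cite{BEKS}.

Identify $S'=S[y]$ with the coordinate ring of the space of polynomials $g\in k[s]$ of degree at most $p$, where $y$ is the coefficient of $s^p$. Identify $\PP^1$ with the set of non-zero polynomials $\ell$ of degree at most one, up to scalars. Let $f\in k[s]$ have degree $q\geq p$ and $q$ distinct roots in $k$. Put $m=q-p$ and $X=(\PP^1)^m$.

The class of $g\ell_1\cdots\ell_m$ in the $q$-dimensional space $k[s]_{\leq q}/kf$ gives $q$ sections of $S'(1)\otimes\OO_X(1,\dots,1)$. Let $K^f$ be their Koszul complex. For a degree sequence $c=(c_0,\dots,c_p)$ contained in $\{0,\dots,q\}$, with complement $\{z_1,\dots,z_m\}$, we put
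$$
B^f(c)=R\Gamma\bigl(X,K^f\otimes\OO_X(z_1-1,\dots,z_m-1)\bigr).
$$
By symmetry, the order of the $z_i$ does not matter.

\begin{lemma}\label{BLemma}
The complex $B^f(c)$ is quasi-isomorphic to a pure $S'$-module of type $c$ and dimension one, on which $y$ is a non-zerodivisor. If $c_p<q$, then $B^f(c+1)\cong B^f(c)(-1)$, where $c+1=(c_0+1,\dots,c_p+1)$.
\end{lemma}

\begin{proof}
The $j$-th term of the twisted Koszul complex is a sum of copies of $S'(-j)\otimes\OO_X(z_1-j-1,\dots,z_m-j-1)$. It has no cohomology if $j\notin c$. If $j=c_i$, it has cohomology precisely in degree $j-i$. Hence $B^f(c)$ is represented by a minimal free complex of length $p$ whose $i$-th term is generated in degree $c_i$.

The common zeros of our sections on $\PP^p\times X$ are the factorizations of $f$ as $g\ell_1\cdots\ell_m$, up to scalars. There are $q!/p!$ of these, which is the B\'ezout number. So they form a reduced scheme $\Sigma$, and $K^f$ resolves $\OO_\Sigma$ on $\PP^p\times X$. The homology of $B^f(c)$ therefore has codimension at least $p$. By the acyclicity lemma, the complex resolves a Cohen-Macaulay module of codimension $p$. Its sheaf is the direct image of $\OO_\Sigma$, and its multiplicity is $q!/p!$. The variable $y$ is a non-zerodivisor because it has no zero on $\Sigma$.

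Suppose that $c_p<q$, and let $z_1,\dots,z_{m-1}$ be the complement of $c$ in $\{0,\dots,q-1\}$. The twists that define $B^f(c)$ and $B^f(c+1)$ are
$$
(z_1-1,\dots,z_{m-1}-1,q-1)\qquad\text{and}\qquad(z_1,\dots,z_{m-1},-1).
$$
For a linear factor $\ell$ of $f$, let $X_\ell\subset X$ be the divisor where $\ell_m=\ell$. On $X_\ell$ the product $g\ell_1\cdots\ell_m$ lies in the hyperplane $\ell k[s]_{\leq q-1}/kf$, so
$$
K^f|_{X_\ell}\cong K^{f/\ell}\oplus\bigl(K^{f/\ell}(-1)\otimes\OO(-1,\dots,-1)\bigr)[1].
$$
Restriction to $X_\ell$, followed by projection to the first summand, gives a map $B^f(c)\to B^{f/\ell}(c)$. The connecting map of $0\to\OO_X(-X_\ell)\to\OO_X\to\OO_{X_\ell}\to0$, applied to the second summand, gives a map $B^{f/\ell}(c)(-1)\to B^f(c+1)$.

On sheaves, these maps are the projection to, and the inclusion of, the summand of $\OO_\Sigma$ where $\ell_m=\ell$. Hence the composition
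$$
B^f(c)(-1)\to\bigoplus_\ell B^{f/\ell}(c)(-1)\to B^f(c+1)
$$
is an isomorphism on sheaves. It is injective since the source has positive depth. The source and the target are pure of the same type and multiplicity, so they have the same Hilbert function and the map is bijective.
\end{proof}

\begin{prop}\label{TensorProp}
If $M$ is a splittable $S$-module of finite length and $e\geq1$, then $M\otimes k[y]/(y^e)$ is a splittable $S[y]$-module.
\end{prop}

\begin{proof}
Tensoring with $k[y]/(y^e)$ preserves Betti families. By Corollary~\ref{GorCor} it is enough to treat one pure module of each type $d$, and we may assume that $d_0=0$. Take $q=d_p+e$ and let
$$
B_i=B^f(d_0,\dots,d_{i-1},d_i+e,\dots,d_p+e),\qquad 0\leq i\leq p+1.
$$
The complement that defines $B_{i+1}$ is obtained from the one that defines $B_i$ by replacing $d_i$ with $d_i+e$. On the corresponding factor $\PP^1$, choose a section $h$ of $\OO(e)$ with no zero on $\Sigma$. Multiplication by $h$ gives a map $B_i\to B_{i+1}$ which is an isomorphism on sheaves. It is therefore injective, and its cokernel $Q_i$ has finite length.

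The module $Q_i$ is obtained by applying $R\Gamma$ to the twisted Koszul complex restricted to $h=0$. The other $m-1$ factors of $X$ still kill the cohomology of $m-1$ of its terms, so the resolution of $Q_i$ involves at most $p+2$ degrees. By Lemma~\ref{ShapeLemma}, applied over $S'$ with $J=\emptyset$, the module $Q_i$ is pure of type
$$
(d_0,\dots,d_i,d_i+e,\dots,d_p+e).
$$

Comparing degrees in the long exact sequence, we see that $\Tor_a(B_i)\to\Tor_a(B_{i+1})$ is surjective for $i<a$, zero for $i=a$ and injective for $i>a$. As $i$ varies, the dimensions of the kernels thus add up to $\dim\Tor_a(B_0)$, and those of the cokernels add up to $\dim\Tor_a(B_{p+1})$. Hence
$$
\sum_{i=0}^p\beta_{a,j}(Q_i)=\beta_{a,j}(B_{p+1})+\beta_{a-1,j}(B_0)=\beta_{a,j}(B_{p+1}/B_0).
$$
Betti numbers are subadditive in exact sequences, so every step in this filtration of $B_{p+1}/B_0$ is clean. We get $B_{p+1}/B_0\sim\bigoplus_iQ_i$.

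Put $B=B_{p+1}=B^f(d)$. By Lemma~\ref{BLemma} we have $B_0\cong B(-e)$. The injections $B(-e)\to B$ form an open subset of a vector space. They all induce zero on $\Tor$ for degree reasons, so their cokernels are equivalent. Thus $B/B_0\sim B/y^eB$. Finally, substitute $ty$ for $y$ in $F(B)$ and take the cone of multiplication by $y^e$. This gives $B/y^eB\sim(B/yB)\otimes k[y]/(y^e)$, and $B/yB$ is a pure $S$-module of type $d$.
\end{proof}

\subsection{Complete intersections}

\begin{thm}\label{CIThm}
Every complete intersection $R/(f_1,\dots,f_p)$ is splittable.
\end{thm}

\begin{proof}
Let $e_i=\deg f_i$. The forms $tf_i+(1-t)x_i^{e_i}$ are a regular sequence for $t$ in an open set containing $0$ and $1$. Their Koszul complex shows that $R/(f_1,\dots,f_p)\sim R/(x_1^{e_1},\dots,x_p^{e_p})$. Now start from the pure module $k[x_1]/(x_1^{e_1})$ and apply Proposition~\ref{TensorProp} repeatedly.
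\end{proof}

\subsection{Arbitrary Cohen-Macaulay modules}\label{GeneralSec}

We will resolve an arbitrary module, using only clean sequences, by truncations of the syzygies of the residue field. That these syzygies give finite resolutions is familiar from work of Buchweitz and Pham on endomorphism rings of finite global dimension (see \cite{DIITWY}). What we need is that the truncations are splittable, and that the terms of the resolution depend only on the Betti diagram.

For $0\leq i\leq q\leq p$, let $K^\bullet(q)$ be the cohomological Koszul complex of $x_1,\dots,x_q$ over $S$. Let
$$
U(i,q)=\coker\bigl(K^{i-1}(q)\to K^i(q)\bigr),
$$
graded so that it is generated in degree zero. It has the linear resolution $0\to K^0(q)\to\dots\to K^i(q)$.

Fix an integer $b$. For $s\leq b$, let $U_{i,s}$ be the quotient of $U(i,p)(-s)$ by its elements of degree greater than $b$. Such a truncation does not change the rows of index less than $b$ in a Betti diagram, and it leaves no rows of index greater than $b$. If $s<b$, the entries of $\beta(U_{i,s})$ outside row $b$ therefore lie in the columns $0,\dots,i$ of row $s$, and $\beta_{i,i+s}(U_{i,s})=1$.

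\begin{lemma}\label{ULemma}
The modules $U_{i,s}$ are splittable.
\end{lemma}

\begin{proof}
For $0<i<q$, the termwise split sequence $0\to K^\bullet(q-1)[-1]\to K^\bullet(q)\to K^\bullet(q-1)\to0$ gives a clean sequence
$$
0\to U(i-1,q-1)\to U(i,q)\to U(i,q-1)\to0.
$$
It stays clean after twisting and truncation. Indeed, the rows of index less than $b$ are unchanged. In each degree there is at most one further Betti number, and the alternating sum is additive.

Since $U(0,q)=S$ and $U(q,q)=S/(x_1,\dots,x_q)$, Lemma~\ref{BasicLemma} shows that $U_{i,s}$ is equivalent to a direct sum of twists of the $S$-modules
$$
k[x_{q+1},\dots,x_p]/(x_{q+1},\dots,x_p)^{b-s+1},\qquad 0\leq q\leq p.
$$
For $q=p$ this is the pure module $k$. For $q<p$ it is pure over $k[x_{q+1},\dots,x_p]$, and $q$ applications of Proposition~\ref{TensorProp} with $e=1$ show that it is splittable over $S$.
\end{proof}

\begin{prop}\label{CoverProp}
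Let $\down\leq\up=(b,b+1,\dots,b+p)$ and let $\beta\in\vecsp$. There are splittable modules $H$ and $H'$ of finite length, with diagrams in $\vecsp$, such that $M\oplus H\sim H'$ for every module $M$ of finite length with $\beta(M)=\beta$.
\end{prop}

\begin{proof}
Let $M$ be such a module. It vanishes in degrees greater than $b$. Hence a homomorphism $U_{i,s}\to M$ is the same as a Koszul cycle in $\bigwedge^iV\otimes M_s$, and this cycle is the image of the cycle that corresponds to the identity of $U_{i,s}$. Choosing cycles that represent a basis of $\Tor(M)$, we get a homomorphism
$$
U=\bigoplus_{i,s}U_{i,s}^{\,\beta_{i,i+s}}\to M
$$
which is surjective on every $\Tor_i$. It is thus part of a clean sequence $0\to K\to U\to M\to0$. Both $U$ and $\beta(K)=\beta(U)-\beta$ depend only on $\beta$.

If $\beta_{i,i+s}\neq0$ and $h\leq i$, then $\down_h\leq\down_i-(i-h)\leq h+s$. This shows that $\beta(U)$, and hence $\beta(K)$, lies in $\vecsp$.

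If $\beta$ is concentrated in row $b$, then $M$ is a sum of copies of $k(-b)$ and we can take $H=0$. Otherwise let $s<b$ be the first non-zero row of $\beta$, and let $i$ be the last non-zero column in this row. The diagram $\beta(U)$ vanishes before row $s$, and in row $s$ it vanishes after column $i$. Moreover $\beta_{i,i+s}(U)=\beta_{i,i+s}$. So $\beta(K)$ either starts in a later row than $\beta$, or starts in the same row and has a smaller value of $i$.

By induction there are splittable $H_1$ and $H_1'$, depending only on $\beta(K)$, with $K\oplus H_1\sim H_1'$. Then
$$
M\oplus H_1'\sim M\oplus K\oplus H_1\sim U\oplus H_1,
$$
and $U$ is splittable by Lemma~\ref{ULemma}.
\end{proof}

It remains to exchange $H$ for pure modules along a given chain.

\begin{lemma}\label{ChainLemma}
Let $C$ be a direct sum of pure $S$-modules whose types form a maximal chain from $\down$ to $\up$. For every splittable module $H$ of finite length with $\beta(H)\in\vecsp$, there are a module $A$ and an integer $N$ such that $H\oplus A\sim C^N$.
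\end{lemma}

\begin{proof}
Let $\mathcal I$ be the class of modules $H$ for which $A$ and $N$ exist. It is closed under direct sums, direct summands and equivalence. So it is enough to show that $\mathcal I$ contains all pure modules with types between $\down$ and $\up$. By Corollary~\ref{GorCor}, if $\mathcal I$ contains one pure module of type $d$, then it contains all of them. We then call $d$ good. The types in the given chain are good.

The degree sequences between $\down$ and $\up$ form a finite distributive lattice. Its maximal chains are the linear extensions of a finite poset, so any two of them are connected by steps that change a single element. In such a step, consecutive elements $d<d'<d''$ are replaced by $d<\tilde d<d''$, where $d$ and $d''$ differ in exactly two positions. It suffices to prove that $\tilde d$ is good when $d$, $d'$ and $d''$ are good.

The diagrams $\pi(d)$, $\pi(d')$ and $\pi(d'')$ form a basis of $V_{d,d''}$, which contains $\pi(\tilde d)$. Express $\pi(\tilde d)$ in this basis, clear the denominators and move the negative terms to the other side. This gives an integer $a\geq1$ and direct sums $A_1$ and $A_2$ of copies of $P(d)$, $P(d')$ and $P(d'')$ such that
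$$
\beta\bigl(P(\tilde d)^a\oplus A_1\bigr)=\beta(A_2).
$$
These modules have at most two mixed terms, so they have equivalent multiples by Theorem~\ref{TwoThm}. Since $A_2\in\mathcal I$, we get $P(\tilde d)\in\mathcal I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
By Lemma~\ref{BasicLemma} we may assume that $M$, $M'$ and the summands of $C$ have finite length over $S$. The duality $\Ext^p(-,S)$ preserves Betti families and sends the type $(d_0,\dots,d_p)$ to $(-d_p,\dots,-d_0)$. We may therefore assume that $\up$ consists of consecutive integers.

Take $H$ and $H'$ as in Proposition~\ref{CoverProp}, and then $A$ and $N$ as in Lemma~\ref{ChainLemma}. For every $M$ with $\beta(M)=\beta$ we get
$$
M\oplus C^N\sim M\oplus H\oplus A\sim H'\oplus A,
$$
and the module on the right does not depend on $M$.
\end{proof}

\begin{rmk}
The proof of Proposition~\ref{CoverProp} also works over $R$ without the truncation, for a module which need not be Cohen-Macaulay. The induction ends because $U$ then has no other rows than $M$. It follows that any two $R$-modules with the same Betti diagram become equivalent after adding the same direct sum of twists of the modules $R/(x_1,\dots,x_q)$. Thus the decomposition of arbitrary modules in \cite{BS2} also comes from a deformation up to a bounded pure summand, although the types of this summand need not lie in a chain.
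\end{rmk}

\end{document}
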